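\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\px}{px}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bounding the complexity of a pair of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D07, 13D02}
\keywords{Complexity, plexity, isolated singularity, noetherian induction}

\begin{abstract}
Let $M$ and $N$ be finitely generated modules over a local ring $R$, with
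$M$ locally of finite projective dimension on the punctured spectrum. Dao
and Veliche proved that $\cx_R(M,N)\le\min\{\cx_R(M),\px_R(N)\}$ when $R$
is Cohen-Macaulay. We obtain both bounds from one short noetherian
induction, which works over every local ring.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a commutative noetherian local ring; all modules in
this paper are finitely generated. To modules $M$ and $N$, Avramov and
Buchweitz \cite{AvBu} attach a \emph{complexity} $\cx_R(M,N)$, which
records how fast the number of generators of $\Ext^i_R(M,N)$ grows with
$i$. Putting $k$ in one argument gives the complexity $\cx_R(M)$ or the
plexity $\px_R(N)$. Over a complete intersection each of these bounds the
complexity of the pair, by \cite[Theorem II]{AvBu}. This led Dao and
Veliche to the following problem; see \cite[Question 1.1]{DV}.

\begin{question}
\label{question}
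Does every pair of modules over a local ring $R$ satisfy
\[
\cx_R(M,N)\le\min\{\cx_R(M),\px_R(N)\}\,?
\]
\end{question}

They prove in \cite[Theorem 4.1]{DV} that the inequality holds if $R$ is
Cohen-Macaulay and $\pd_{R_\fp}M_\fp<\infty$ for all primes $\fp\ne\fm$.
Their proof completes $R$, and then makes both modules maximal
Cohen-Macaulay, using the approximation theory of Auslander and Buchweitz
\cite{AuBu} for $N$. It next constructs a regular sequence modulo which
all three complexities are unchanged. This leaves the artinian case, where
one bound comes from a minimal free resolution and the other from Matlis
duality.

We give a proof that needs none of these reductions, and with them the
Cohen-Macaulay hypothesis disappears; see Theorem \ref{main}. To get an
upper bound there is no need to preserve the complexity of the pair. So we
fix the ring and one module, and shrink the other module to zero, at each
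step dividing by a copy of $k$ or by a regular element. Shrinking $N$
gives the bound $\cx_R(M)$, and shrinking $M$ gives the bound $\px_R(N)$.

Two ideas are kept from \cite[Lemmas 4.3 and 4.4]{DV}: one power of $\fm$
kills all high Ext modules, and a regular element in that power breaks up
the long exact sequence. Dey, Ghosh and Saha \cite{DGSaha}, and Dey, Ghosh
and Samanta \cite{DGSam}, use the same annihilation condition to bound
$\cx_R(M,N)$ from below; its behavior in short exact sequences is recorded
in \cite[Lemma 2.12]{DGSam}. The bound by $\px_R(N)$ can also be deduced
from a structure theorem, which builds every module free on the punctured
spectrum from syzygies of $k$ by extensions and direct summands. That
theorem is due to Takahashi \cite[Theorem 2.4]{T10} for Cohen-Macaulay
rings, and to Bahlekeh, Hakimian, Salarian and Takahashi
\cite[Theorem 4.1]{BHST} in general. Our proof invokes none of these
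results.

Section \ref{prelim} contains the definitions and the two textbook facts
that we use. The theorem is stated and proved in Section \ref{proof}.

\section{Preliminaries}
\label{prelim}

In this section we fix notation. We write $\nu_R(-)$ for the minimal
number of generators and $\ell_R(-)$ for length. Thus
$\nu_R(L)\le\ell_R(L)$, with equality if $\fm L=0$.

\begin{definition}
Let $\{x_i\}$ be a sequence of non-negative integers, defined for
$i\gg0$. Its \emph{complexity} $\cx\{x_i\}$ is the least integer $b\ge0$
such that $x_i=O(i^{b-1})$, and is $\infty$ if there is no such $b$. For
$R$-modules $M$ and $N$ one sets
\begin{gather*}
\cx_R(M,N)=\cx\{\nu_R(\Ext^i_R(M,N))\},\\
\cx_R(M)=\cx_R(M,k),\qquad \px_R(N)=\cx_R(k,N).
\end{gather*}
\end{definition}

\begin{chunk}
\label{sequences}
The condition $O(i^{b-1})$ is preserved by finite sums and by a shift of
the index. Hence, if $x_i\le y_i+z_i+z_{i+1}$ for $i\gg0$, then
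$\cx\{x_i\}\le\max\{\cx\{y_i\},\cx\{z_i\}\}$.
\end{chunk}

Besides the formal properties of Ext, we need the following two facts.

\begin{chunk}
\label{AB}
If $\pd_{R_\fp}M_\fp$ is finite, then it is at most $\dim R$. This follows
from the Auslander-Buchsbaum formula; see \cite[(1.3.3), (1.2.12)]{BH}.
\end{chunk}

\begin{chunk}
\label{dichotomy}
If a non-zero $R$-module $L$ has no submodule isomorphic to $k$, then
$\fm$ contains an $L$-regular element; see \cite[(1.2.1)]{BH}. Taking
powers of that element, we see that so does $\fm^h$ for each $h\ge1$.
\end{chunk}

\section{The complexity inequality}
\label{proof}

We first state the theorem and its consequence for Question
\ref{question}. The proof follows two lemmas.

\begin{theorem}
\label{main}
Let $(R,\fm)$ be any noetherian local ring, and let $M$ and $N$ be
finitely generated $R$-modules. If $\pd_{R_\fp}M_\fp<\infty$ for all
primes $\fp\ne\fm$, then
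\[
\cx_R(M,N)\le\min\{\cx_R(M),\px_R(N)\}.
\]
\end{theorem}

The hypothesis is automatic when $R_\fp$ is regular for all $\fp\ne\fm$.

\begin{corollary}
Question \ref{question} has a positive answer over every local ring with
an isolated singularity, Cohen-Macaulay or not. \qed
\end{corollary}

The first lemma is known; see \cite[Lemma 4.3]{DV},
\cite[Lemma 3.4]{T14} and \cite[Lemma 3.6]{DGSaha}. We prove it by a
standard factorization argument; compare \cite[Section 2]{IT}.

\begin{lemma}
\label{annihilator}
For $M$ and $N$ as in Theorem \ref{main}, there is an $h\ge1$ such that
$\fm^h\Ext^i_R(M,N)=0$ for all $i>\dim R$.
\end{lemma}

\begin{proof}
Set $d=\dim R$, let $S$ be a $d$-th syzygy of $M$, and choose an exact
sequence $0\to S'\to F\to S\to0$ with $F$ free. By \ref{AB}, the module
$S_\fp$ is free for every prime $\fp\ne\fm$. Hence $\Ext^1_R(S,S')$ has
finite length, and is killed by some $\fm^h$. For $x\in\fm^h$, the exact
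sequence
\[
\Hom_R(S,F)\to\Hom_R(S,S)\to\Ext^1_R(S,S')
\]
shows that multiplication by $x$ on $S$ factors through $F$. So, for
$i>d$, multiplication by $x$ on $\Ext^i_R(M,N)\cong\Ext^{i-d}_R(S,N)$
factors through $\Ext^{i-d}_R(F,N)=0$.
\end{proof}

The second lemma treats the two arguments of Ext at once.

\begin{lemma}
\label{induction}
Fix an $R$-module $X$, and let $\{T^i\}$ be one of the sequences of
functors $\{\Ext^i_R(X,-)\}$ or $\{\Ext^i_R(-,X)\}$. If an $R$-module $L$
satisfies
\begin{equation*}
\tag{$*$}
\fm^hT^i(L)=0\quad\text{for some fixed $h\ge1$ and all $i\gg0$},
\end{equation*}
then $\cx\{\ell_R(T^i(L))\}\le\cx\{\ell_R(T^i(k))\}$.
\end{lemma}

\begin{proof}
By noetherian induction, we may assume that $L\ne0$ and that the lemma
holds for $L/U$ whenever $U$ is a non-zero submodule of $L$. By
\ref{dichotomy} there is an exact sequence
\[
0\to A\xrightarrow{\,f\,}L\to L'\to0
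\]
in which either $A=k$, or $A=L$ and $f$ is multiplication by an element of
$\fm^h$. According to the variance of $T^i$, it induces exact sequences
\begin{gather*}
T^i(A)\xrightarrow{T^i(f)}T^i(L)\to T^i(L')\to T^{i+1}(A),
\quad\text{or}\\
T^i(L')\to T^i(L)\xrightarrow{T^i(f)}T^i(A)\to T^{i+1}(L')\to T^{i+1}(L).
\end{gather*}
Let $i\gg0$. As $\fm^h$ kills $T^i(A)$ and $T^i(L)$, these sequences show
that $L'$ satisfies $(*)$ with exponent $2h$. Since $f(A)\ne0$, the
induction hypothesis gives
\[
\cx\{\ell_R(T^i(L'))\}\le\cx\{\ell_R(T^i(k))\}.
\]
If $A=k$, then $T^i(L)$ stands between $T^i(k)$ and $T^i(L')$ in an exact
sequence. Otherwise $T^i(f)=0$ by $(*)$, so $T^i(L)=T^i(A)$ embeds in
$T^i(L')$ or in $T^{i+1}(L')$. In every case
\[
\ell_R(T^i(L))\le\ell_R(T^i(k))+\ell_R(T^i(L'))+\ell_R(T^{i+1}(L')),
\]
and \ref{sequences} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
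Apply Lemma \ref{induction} twice: with $T^i=\Ext^i_R(M,-)$ and $L=N$, and
with $T^i=\Ext^i_R(-,N)$ and $L=M$. Both times $T^i(L)=\Ext^i_R(M,N)$, so
$(*)$ holds by Lemma \ref{annihilator}, and
\[
\cx_R(M,N)\le\cx\{\ell_R(T^i(L))\}\le\cx\{\ell_R(T^i(k))\}.
\]
The last term is $\cx_R(M)$ the first time and $\px_R(N)$ the second time.
\end{proof}

\begin{remark}
The hypothesis on $M$ enters only through Lemma \ref{annihilator}. The
inequality therefore holds for every pair $(M,N)$ such that one power of
$\fm$ kills $\Ext^i_R(M,N)$ for all $i\gg0$.
\end{remark}

\begin{remark}
Splitting an induction into the cases of depth zero and positive depth is
a familiar device. When $X=k$ the condition $(*)$ always holds, and Lemma
\ref{induction} reduces to Avramov's inequalities $\cx_R(L)\le\cx_R(k)$
and $\px_R(L)\le\px_R(k)$; see \cite[Proposition 2]{Av}. Theorem
\ref{main} is the same comparison with the residue field, made with $M$ or
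$N$ as the test module $X$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AuBu}
M.~Auslander and R.-O.~Buchweitz,
\emph{The homological theory of maximal Cohen-Macaulay approximations},
M\'em. Soc. Math. France (N.S.) \textbf{38} (1989), 5--37.

\bibitem{Av}
L.~L.~Avramov,
\emph{Modules with extremal resolutions},
Math. Res. Lett. \textbf{3} (1996), 319--328.

\bibitem{AvBu}
L.~L.~Avramov and R.-O.~Buchweitz,
\emph{Support varieties and cohomology over complete intersections},
Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{BHST}
A.~Bahlekeh, E.~Hakimian, S.~Salarian and R.~Takahashi,
\emph{Annihilation of cohomology, generation of modules and finiteness of
derived dimension},
Q. J. Math. \textbf{67} (2016), 387--404; arXiv:1504.06163.

\bibitem{BH}
W.~Bruns and J.~Herzog,
\emph{Cohen-Macaulay rings}, revised ed.,
Cambridge Stud. Adv. Math. 39, Cambridge Univ. Press, 1998.

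\bibitem{DV}
H.~Dao and O.~Veliche,
\emph{Comparing complexities of pairs of modules},
J. Algebra \textbf{322} (2009), 3047--3062; arXiv:0911.4543.

\bibitem{DGSaha}
S.~Dey, D.~Ghosh and A.~Saha,
\emph{Complexity and curvature of (pairs of) Cohen-Macaulay modules, and
their applications}, arXiv:2411.17622.

\bibitem{DGSam}
S.~Dey, D.~Ghosh and M.~Samanta,
\emph{Complexity and curvature of pairs of Burch modules and ideals},
arXiv:2511.13258.

\bibitem{IT}
S.~B.~Iyengar and R.~Takahashi,
\emph{Annihilation of cohomology and strong generation of module
categories},
Int. Math. Res. Not. IMRN (2016), no.~2, 499--535.

\bibitem{T10}
R.~Takahashi,
\emph{Classifying thick subcategories of the stable category of
Cohen-Macaulay modules},
Adv. Math. \textbf{225} (2010), 2076--2116; arXiv:0908.0107.

\bibitem{T14}
R.~Takahashi,
\emph{Reconstruction from Koszul homology and applications to module and
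derived categories},
Pacific J. Math. \textbf{268} (2014), 231--248; arXiv:1210.1982.

\end{thebibliography}

\end{document}
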